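\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\def \CPb {\overline{\mathbf{CP}}^{\,2}}
\def \PO {{\mathbf{CP}}^{\,1}}
\def \C {\mathbf{C}}
\def \R {\mathbf{R}}
\def \Z {\mathbf{Z}}
\def \Sig {\Sigma}
\def \DD {\Delta}
\def \bd {\partial}
\def \x {\times}
\def \sw {\mathrm{SW}}

\begin{document}

\title{Rim Surgery and Closed 4-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rim surgery uses a knot $K\subset S^3$ to turn a surface $\Sig$ in a
$4$-manifold $X$ into a new surface $\Sig_K$. The theorem below was stated by
Fintushel and Stern in 1997. Their argument had a gap, and the known repair
passes through monopole Floer homology. We give a short proof which uses only
the Seiberg-Witten invariants of closed manifolds. The idea is to close up the
exterior of the surface in all possible ways and take a minimum.
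\smallskip

\noindent{\bf Theorem.} {\em Let $(X,\Sig)$ be an SW-pair. All the pairs
$(X,\Sig_K)$ are homeomorphic to $(X,\Sig)$, but the diffeomorphism type of
$(X,\Sig_K)$, and even that of the exterior of $\Sig_K$, determines the
Alexander polynomial of $K$.}
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a closed, oriented, simply connected smooth $4$-manifold, and
$\Sig\subset X$ is a closed, connected, oriented smooth surface of genus $g>0$
and self-intersection $n$. We assume that $\Sig$ is {\it primitively embedded},
which means that its complement is simply connected. The rim surgery of
Fintushel and Stern \cite{FS1} ties a knot $K$ into $\Sig$ along a curve. It
produces a surface $\Sig_K$ which is topologically equivalent to $\Sig$, and the
question is how much of $K$ the smooth pair $(X,\Sig_K)$ remembers. Write
$\DD_K$ for the Alexander polynomial, normalized by $\DD_K(x)=\DD_K(x^{-1})$ and
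$\DD_K(1)=1$. For symplectic surfaces we have:

\begin{thm}\label{sympthm}
Suppose that $X$ and $\Sig$ are symplectic and that $n\ge -4g-3$. If
$(X,\Sig_{K_1})$ and $(X,\Sig_{K_2})$ are diffeomorphic, then
$\DD_{K_1}=\DD_{K_2}$. If $\Sig_K$ is smoothly isotopic to a symplectic surface,
then $\DD_K=1$.
\end{thm}

An elliptic fiber of the $K3$ surface is an example, and it remains one after
being blown up at as many as seven points. The case $n\ge0$ is stated in
\cite{FS1}. Using Heegaard Floer homology, Mark \cite{M} obtained infinitely many
distinct $\Sig_K$ when $n\ge 2-2g$.

The main theorem of \cite{FS1} has no symplectic hypothesis. It concerns
{\it SW-pairs}, those for which $n\ge0$ and a certain fiber sum along $\Sig$ has
nonzero Seiberg-Witten invariant (see \S4). Our purpose is to give a simple proof
of it.

\begin{thm}\label{mainthm}
Let $(X,\Sig)$ be an SW-pair. If the pairs $(X,\Sig_{K_1})$ and $(X,\Sig_{K_2})$
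are diffeomorphic, or merely the exteriors of the two surfaces, then
$\DD_{K_1}=\DD_{K_2}$.
\end{thm}

\noindent The diffeomorphism need not preserve any orientation, and the two knots
may be tied along different nonseparating curves.

The plan of \cite{FS1} was to attach a fixed cap to the exterior of the surface,
so that rim surgery becomes knot surgery \cite{FS2} on a closed manifold. This
meets two obstacles. First, a diffeomorphism of exteriors need not extend over
the cap. Second, it may act nontrivially on homology, so one cannot just cancel a
common factor from the two Seiberg-Witten polynomials. Fintushel and Stern
pointed out the gap in an addendum \cite{FS3}. They mention, without details,
that the first problem can be repaired, and they turn instead to a relative
invariant with values in the monopole Floer homology \cite{KM} of $\Sig\x S^1$.
Their conclusion is the weaker one that $\DD_{K_1}$ and $\DD_{K_2}$ have the same
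coefficients, counted with multiplicity. Sunukjian \cite{S} overcame the second
obstacle, for knot surgery on closed manifolds, by counting irreducible factors.
He remarked that the same count, applied to the relative invariant of
\cite{FS3,FSS}, gives equality of Alexander polynomials for rim surgery. This is
the simplest earlier route that we know. Factors are also counted by Juh\'asz,
Miller and Zemke \cite{JMZ} for surfaces in the $4$-ball, and the relative
invariant is the tool in the recent work of Baykur and Sunukjian \cite{BS}.

We keep the capping idea of \cite{FS1} and a form of Sunukjian's count. The new
step is to minimize the count over {\it all} simply connected caps and {\it all}
gluing maps. The minimum is an invariant of the exterior by its very definition,
so no diffeomorphism ever has to be extended. Rim surgery changes every count by
the same amount, and therefore changes the minimum by that amount. As a result we
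need no Floer homology, no naturality or surgery formula for relative invariants,
and no gluing theorem along $\Sig\x S^1$. The cusp neighborhoods of \cite{FS1}
and the lifting of diffeomorphisms to blowups also disappear. The only theorem of
gauge theory used for Theorem~\ref{mainthm}, apart from the invariance of $\sw$,
is the knot surgery formula for closed manifolds, in its now standard form
(Theorem~\ref{ks}).

In \S2 we describe $\Sig_K$ and its exterior, and in \S3 we close up the
exterior. The Seiberg-Witten invariant and SW-pairs are recalled in \S4.
Theorem~\ref{mainthm} is proved in \S5, and Theorem~\ref{sympthm} in \S6.

Two questions lie beyond this method. It sees only $\DD_K$, so it says nothing
about the conjecture of \cite{FS1} that $(X,\Sig_K)$ determines $K$. Also, we do
not know how far the bound on $n$ in Theorem~\ref{sympthm} can be lowered.

\section{The surface $\Sig_K$}

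\subsection{The construction}
Choose a nonseparating simple closed curve on $\Sig$ and an annular neighborhood
$S^1\x I$ of it. Trivialize a tubular neighborhood of $\Sig$ over this annulus.
This gives a copy of $S^1\x B$ in $X$, where $B=I\x D^2$, which meets $\Sig$ in
$S^1\x a$, where $a=I\x\{0\}$. Tie the knot $K$ in the arc $a$, away from
$\bd B$, and call the result $a_K$. The surface $\Sig_K$ of \cite{FS1} is
obtained from $\Sig$ by replacing $S^1\x a$ with $S^1\x a_K$. Everything below
holds for all choices of curve and trivialization.

\subsection{The exterior of $\Sig_K$}
Remove from $B$ thin open tubes around $a$ and $a_K$ which coincide near $\bd B$,
and call what remains $E$ and $E_K$ respectively. Then $E$ is a solid torus and
$E_K$ is the exterior of $K$. Both meet $\bd B$ in the same annulus $A$, whose
core is a meridian of $K$. The exteriors of $\Sig$ and $\Sig_K$ in $X$ are
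\[ W=W_0\cup (S^1\x E),\qquad W_K=W_0\cup(S^1\x E_K), \]
where the common piece $W_0$ is attached along $S^1\x A$. Since $E$ deformation
retracts to $A$, the piece $W_0$ is a deformation retract of $W$ and is simply
connected. The meridian normally generates $\pi_1(E_K)$, so $W_K$ is simply
connected too, by van Kampen's theorem.

Take a diffeomorphism $\psi:\bd E\to\bd E_K$ which is the identity near $A$.
After composing with Dehn twists in the wall of the tube, we may assume that
$\psi$ sends the boundary of a compressing disk of $E$ to a longitude of $K$. The
identity of $W_0$ and the map $\mathrm{id}\x\psi$ combine to give a
diffeomorphism
\[ \iota:\bd W\to\bd W_K. \]

The topological statement in the abstract follows at this point, as it does in
\cite{FS1}. Boyer \cite[Theorem F]{B} proved that homologous surfaces of the same
genus in $X$ with simply connected complements are related by a homeomorphism of
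$X$. The arcs $a$ and $a_K$ are homologous in $B$ relative to their endpoints, so
$[\Sig_K]=[\Sig]$, and hence $(X,\Sig_K)$ is homeomorphic to $(X,\Sig)$. We make
no further use of this.

\section{Closures}

Let $M$ be the exterior of a primitively embedded surface of positive genus, such
as $W$ or $W_K$. A {\it closure} of $M$ is a closed manifold
\[ Z=M\cup_\phi V, \]
where $V$ is any compact, oriented, simply connected smooth $4$-manifold with
$\bd V\cong\bd M$, and $\phi:\bd V\to\bd M$ is any diffeomorphism. We orient $Z$
by the orientation of $V$.

Every closure is simply connected and has $b^+>1$. To see the latter, note that a
loop in $\bd M$ bounds on both sides, and so is the intersection of $\bd M$ with
a $2$-cycle in $Z$. By Poincar\'e duality in $\bd M$, the map
$H_2(\bd M;\R)\to H_2(Z;\R)$ is then injective. Its image is isotropic, so
$b^+(Z)\ge b_1(\bd M)\ge2$.

Recall that {\it knot surgery} on a torus $T$ with neighborhood $T\x D^2$
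replaces this neighborhood by $S^1\x E_K$, matching $\{\mathrm{pt}\}\x\bd D^2$
with a longitude of $K$. From now on, let $T\subset W$ be the core torus of
$S^1\x E$.

\begin{lem}\label{closure}
The rule
\[ Z=W\cup_\phi V\ \longmapsto\ Z_K=W_K\cup_{\iota\phi}V \]
is a bijection from the closures of $W$ to those of $W_K$. For every $Z$, the
manifold $Z_K$ is obtained by knot surgery on $T$, the complement $Z\setminus T$
is simply connected, and $[T]\in H_2(Z;\Z)$ is primitive.
\end{lem}

\begin{proof}
The rule is a bijection because $\iota$ is a diffeomorphism. It replaces the
tubular neighborhood $S^1\x E$ of $T$ by $S^1\x E_K$, glued by
$\mathrm{id}\x\psi$, and this is a knot surgery by our choice of $\psi$.

The exterior of $T$ in $Z$ is $W_0\cup V$. The two pieces are simply connected.
They meet in a circle bundle over the complement of our annulus in $\Sig$, which
is connected because the curve is nonseparating. Hence $\pi_1(Z\setminus T)=1$.
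In particular a normal circle of $T$ bounds in $Z\setminus T$. Adding the normal
disk gives a $2$-cycle which meets $T$ once, so $[T]$ is primitive.
\end{proof}

\section{SW-pairs}

Let $Z$ be a closed, oriented, simply connected smooth $4$-manifold with $b^+>1$.
Using Poincar\'e duality, we write its Seiberg-Witten invariant as a finite sum
\[ \sw_Z=\sum_\beta \sw_Z(\beta)\,e^\beta\ \in\ \Z[H_2(Z;\Z)]. \]
It is defined up to an overall sign, and is natural under orientation-preserving
diffeomorphisms.

\begin{thm}[Knot surgery formula]\label{ks}
Let $T\subset Z$ be a torus with trivial normal bundle and simply connected
complement, and let $Z_K$ be obtained by knot surgery on $T$. There is an
isomorphism $H_2(Z_K;\Z)\cong H_2(Z;\Z)$, taking the class of
$S^1\x(\text{meridian})$ to $[T]$, under which
\[ \sw_{Z_K}=\pm\,\sw_Z\cdot\DD_K(t^2),\qquad t=e^{[T]}. \]
\end{thm}

Fintushel and Stern \cite{FS2} proved this for tori in cusp neighborhoods. That
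restriction is removed by Taubes' product formula along $T^3$ \cite{T3} together
with the Meng-Taubes theorem \cite{MT}. For the form used here, see
\cite[\S4]{N} or \cite[Theorem 1]{S}.

We now recall the hypothesis of Theorem~\ref{mainthm}. The trace of $0$-surgery
on the $(2,2g+1)$ torus knot has a singular fibration over the disk whose generic
fiber $S_g$ has genus $g$. Join $4g+2$ copies of this trace in a row, along
neighborhoods of fibers in their boundaries, to form a manifold $U_g$. Its
boundary is $S_g\x S^1$, and one sets $Y_g=U_g\cup(S_g\x D^2)$. All that we need
to know about $U_g$ is that it is simply connected, which holds because it is a
chain of simply connected pieces with connected overlaps.

If $n\ge0$, blow up $n$ points of $\Sig$ to get a surface $\Sig_n$ of
self-intersection $0$ in $X_n=X\# n\CPb$. Then $(X,\Sig)$ is an {\it SW-pair} if
the fiber sum $X_n\#_{\Sig_n=S_g}Y_g$ has nonzero Seiberg-Witten invariant. For
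us it is enough that this hold for one choice of gluing map.

\begin{lem}\label{pair}
If $(X,\Sig)$ is an SW-pair, then $W$ has a closure $Z$ with $\sw_Z\ne0$.
\end{lem}

\begin{proof}
We check that the fiber sum is a closure. Write $X_n=W\cup N$, where $N$ is the
blown-up tubular neighborhood of $\Sig$, and let $P$ be the exterior of $\Sig_n$
in $N$. The fiber sum is $W\cup V$, where $V=P\cup_{\Sig_n\x S^1}U_g$. Since
$U_g$ is simply connected, $\pi_1(V)$ is obtained from $\pi_1(P)$ by killing the
loops in $\Sig_n\x S^1$. Killing the $S^1$ factor gives
$\pi_1(N)\cong\pi_1(\Sig_n)$, and the loops in the other factor generate this
group. So $\pi_1(V)=1$.
\end{proof}

\section{Closures and the Alexander polynomial}

Fix $z\in\C^*$. For a finitely generated free abelian group $H$, the group ring
$\C[H]$ is a ring of Laurent polynomials. It has unique factorization, and its
units are the nonzero multiples of monomials. If $h\in H$ is primitive, then
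$e^h$ can be taken as one of the variables, so $e^h-z$ is prime. For
$0\ne F\in\C[H]$, let $m_z(F)$ be the number of prime factors of $F$, counted
with multiplicity, which up to a unit have the form
\[ e^h-z,\qquad h\in H\text{ primitive}. \]
Put $m_z(0)=\infty$. Then $m_z(FG)=m_z(F)+m_z(G)$, and $m_z$ is preserved by
isomorphisms of $H$. This is a variant of the count in \cite{S}.

Let $r_z(K)\ge0$ be the multiplicity of $z$ as a root of $\DD_K(x^2)$.

\begin{lem}\label{count}
If $t=e^\tau$ with $\tau\in H$ primitive, then $m_z(\DD_K(t^2))=2r_z(K)$.
\end{lem}

\begin{proof}
The prime factors of $\DD_K(t^2)$ are the elements $t-w$, where $w\in\C^*$ runs
over the roots of $\DD_K(x^2)$. Comparing the two terms on each side, we see that
$t-w$ is a unit times $e^h-z$ exactly when $(h,z)$ is $(\tau,w)$ or
$(-\tau,w^{-1})$. So $m_z$ counts the roots lying in $\{z,z^{-1}\}$. By symmetry
$z$ and $z^{-1}$ have the same multiplicity, and they coincide only for $z=\pm1$,
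which are not roots.
\end{proof}

For an exterior $M$ as in \S3, define
\[ \mu_z(M)=\min\{\,m_z(\sw_Z)\ :\ Z\text{ is a closure of }M\,\}
   \ \in\ \{0,1,2,\dots,\infty\}, \]
with $\min\emptyset=\infty$. This depends only on the diffeomorphism type of $M$.
Indeed, a diffeomorphism $f:M\to M'$ matches each closure $M\cup_\phi V$ with the
closure $M'\cup_{f\phi}V$, and $f\cup\mathrm{id}_V$ is an orientation-preserving
diffeomorphism between the two.
\smallskip

\noindent{\bf Theorem \ref{mainthm}.} {\em Let $(X,\Sig)$ be an SW-pair. If the
pairs $(X,\Sig_{K_1})$ and $(X,\Sig_{K_2})$ are diffeomorphic, or merely the
exteriors of the two surfaces, then $\DD_{K_1}=\DD_{K_2}$.}

\begin{proof}
By Lemma~\ref{closure}, Theorem~\ref{ks} applies to every closure $Z$ of $W$, and
$[T]$ is primitive. Lemma~\ref{count} therefore gives
\[ m_z(\sw_{Z_K})=m_z(\sw_Z)+2r_z(K). \]
As $Z$ runs over all closures of $W$, the manifold $Z_K$ runs over all closures
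of $W_K$. Taking minima,
\begin{equation}\label{shift}
\mu_z(W_K)=\mu_z(W)+2r_z(K).
\end{equation}

By uniqueness of tubular neighborhoods, diffeomorphic pairs have diffeomorphic
exteriors. So in either case $\mu_z(W_{K_1})=\mu_z(W_{K_2})$. Since $\mu_z(W)$ is
finite by Lemma~\ref{pair}, it follows from \eqref{shift} that
$r_z(K_1)=r_z(K_2)$ for every $z\in\C^*$. Hence
$\DD_{K_1}(x^2)=c\,x^k\DD_{K_2}(x^2)$ for some $c\in\C^*$ and $k\in\Z$. Symmetry
forces $k=0$, and setting $x=1$ gives $c=1$.
\end{proof}

The hypothesis on $(X,\Sig)$ entered only through Lemma~\ref{pair}. Thus the
conclusion holds, whatever the sign of $n$, as soon as $W$ has one closure with
nonzero Seiberg-Witten invariant.

\section{Symplectic surfaces}

Two more results are needed for Theorem~\ref{sympthm}. By Gompf \cite{G}, if two
closed symplectic $4$-manifolds contain symplectic surfaces with equal genus,
equal area and opposite self-intersections, then the two exteriors can be glued
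to form a symplectic manifold. The new form agrees with that of the first
manifold outside a small neighborhood of its surface. By Taubes \cite{T1,T2}, if
$(Z,\omega)$ is symplectic and simply connected with $b^+>1$ and canonical class
$\kappa$, then $\sw_Z(\kappa)=\pm1$, and $\omega\cdot\beta<\omega\cdot\kappa$ for
every other $\beta$ with $\sw_Z(\beta)\neq0$.
\smallskip

\noindent{\bf Theorem \ref{sympthm}.} {\em Suppose that $X$ and $\Sig$ are
symplectic and that $n\ge -4g-3$. If $(X,\Sig_{K_1})$ and $(X,\Sig_{K_2})$ are
diffeomorphic, then $\DD_{K_1}=\DD_{K_2}$. If $\Sig_K$ is smoothly isotopic to a
symplectic surface, then $\DD_K=1$.}

\begin{proof}
A smooth curve of bidegree $(2,g+1)$ in $\PO\x\PO$ has genus $g$ and
self-intersection $4g+4$. Blow up $4g+4+n\ge1$ of its points to get a curve $S$
of self-intersection $-n$ in a K\"ahler surface $Y$. An exceptional sphere meets
$S$ transversally in one point, so the exterior of $S$ is simply connected. Scale
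the form on $Y$ so that $S$ and $\Sig$ have the same area. Gompf's sum of
$(X,\Sig)$ and $(Y,S)$ is then a closure of $W$, and its invariant is nonzero by
Taubes' theorem. The first assertion now follows from \S5.

For the second we follow the argument of \cite[\S6]{FS1}. After pulling back the
form by the isotopy, we may assume that $\Sig_K$ is itself symplectic. Its sum
with $(Y,S)$ is a symplectic closure of $W_K$, with form $\omega$ say, and by
Lemma~\ref{closure} it equals $Z_K$ for some closure $Z$ of $W$. The torus
$S^1\x(\text{core of }A)$ represents $[T]$ and bounds in $X$, so
$\omega\cdot[T]=0$. Give $e^\beta$ the degree $\omega\cdot\beta$. Then
$\DD_K(t^2)$ is homogeneous of degree $0$, so by Theorem~\ref{ks} it divides the
top-degree part of $\sw_{Z_K}$. That part is the unit $\pm e^\kappa$. Hence
$\DD_K(t^2)$ is a unit, and $\DD_K=1$.
\end{proof}

\end{document}
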